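\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rt}{\mathbb{R}^{2n}_\theta}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hE}{\widehat{\mathcal{E}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}\ }
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Vol}{Vol}

\title{\bf Noncommutative Instantons on $\rt\times M$\\ and Stable Framed Sheaves}
\author{Claude}
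\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove a Hitchin--Kobayashi correspondence on $\rt\times M$, where $n\ge2$, the
noncommutativity parameters $\theta^a>0$ are arbitrary, and $M$ is a projective
manifold with any K\"ahler metric. A framed sheaf on $\C^n\times M$, flat over $M$,
carries a solution of the noncommutative Donaldson--Uhlenbeck--Yau equations which
approaches the vacuum at infinity if and only if it is polystable with respect to the
slope $-\sum_a1/2\theta^a$. For a stable sheaf the solution is unique. No symmetry is
imposed, and the energy is finite and given in closed form. For a two-sphere of radius
$R$, the BPS solutions of Lechtenfeld, Popov and Szabo require
$\kappa=2R^2\sum_a1/\theta^a$ to be an integer. They are strictly polystable points of
the correspondence. We obtain ${\rm U}(r)$ instantons of every positive charge for
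every real $\kappa\ge1$ and every $r\ge1$, and show that framed sheaves give no charged
solution for $\kappa<1$.
\end{abstract}

\section{Introduction}

The Donaldson--Uhlenbeck--Yau (DUY) equations are the BPS equations of Yang--Mills
theory on a K\"ahler manifold. In the compact case they are solvable precisely on
polystable bundles~\cite{Don,UY}. A Moyal deformation of flat space produces solutions
without a smooth commutative counterpart, in four~\cite{NS} and in higher
dimensions~\cite{KS,Nek2}. Furuuchi and Nekrasov related such solutions to ideals of a
polynomial ring~\cite{Fur,Nek1}, and Nekrasov proposed to view the DUY equations on
$\rt$ as an equation for an inner product on a polynomial module (see~\cite{BK}).

A compact commutative factor introduces a second length scale and a new topological
charge. Extending~\cite{IL}, Lechtenfeld, Popov and Szabo~\cite{LPS} used partial
isometries and a monopole of charge $m>0$ to construct ${\rm U}(2k)$ Yang--Mills fields of
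finite energy on $\rt\times S^2$. These are BPS only if
\begin{equation}\label{kappa}
\kappa\ :=\ 2R^2\sum_{a=1}^n\frac1{\theta^a}
\end{equation}
equals $m$. The construction was later extended to quiver gauge theories and other coset
spaces~\cite{PS,LPS2}. As far as we know, all charged BPS solutions of finite energy
obtained in this way for $n\ge2$ tie the size of the compact factor to $\theta$; see
eq.~(13.5) of the review~\cite{LPSrev}. For $n=1$ it was pointed out in~\cite{LPS} that
the constraint can be relaxed along the lines of~\cite{BLP}. On the algebraic side,
Diaconescu~\cite{Dia} found a chamber structure for ADHM sheaves on curves, which
resembles the one we meet for $n=2$.

In this paper we remove both the constraint on the radius and the symmetry ansatz, for
all $n\ge2$, and we replace $S^2$ by any projective manifold $M$. We attach operator
gauge fields to framed sheaves on $\C^n\times M$ and decide exactly which sheaves carry
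a solution. The answer is a slope inequality which compares the volume of $M$ with the
noncommutativity. On $S^2$ the integer values of $\kappa$ are the walls of this stability
condition, and the solutions of~\cite{LPS} sit on the walls. The proof combines the
continuity method of~\cite{UY} with a comparison principle and two barriers. Comparison
theorems for bundles and Higgs bundles of finite rank appear in~\cite{WYY}. Our barriers
start from the radial ansatz of~\cite{KS,Nek2}.

The paper is organized as follows. Sections~2 and~3 set up the operator calculus and the
equations. Section~4 introduces the ansatz and states the theorem. Section~5 constructs
the barriers, section~6 proves existence and uniqueness, and section~7 proves the
converse. Charge and energy are computed in section~8. Section~9 treats $M=S^2$, and
section~10 summarizes the results and their limits.

\section{The noncommutative space $\rt\times M$}

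\head{Geometry}
Let $M$ be a connected complex projective manifold of dimension $d\ge1$ with any
K\"ahler metric, and give $\C^n\times M$ the metric
$\sum_a\dd z^a\dd\bar z^a+g_{\alpha\bar\beta}\,\dd y^\alpha\dd\bar y^\beta$. Throughout,
$n\ge2$. Indices $A,B$ refer to a frame of the product in which the metric coefficients
are $\delta_{A\bar B}$, and are summed when repeated. We write
$\Delta_M=g^{\alpha\bar\beta}\partial_\alpha\partial_{\bar\beta}$ and
$\Lambda F=g^{\alpha\bar\beta}F_{\alpha\bar\beta}$. The slope of a torsion-free sheaf
$G$ on $M$ is
\begin{equation}
\mu(G)=\frac1{\rk G\,\Vol M}\int_M\Lambda F_{\det G}\ .
\end{equation}
The extreme slopes of its Harder--Narasimhan (HN) filtration are $\mu_{\max}(G)$ and
$\mu_{\min}(G)$, with $\mu_{\max}(0)=-\infty$ and $\mu_{\min}(0)=+\infty$. On the sphere
of radius $R$ one has $\mu(\cO(k))=k/4R^2$.

\head{Noncommutative deformation}
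As in~\cite{LPS}, $[z^a,\bar z^b]=-2\theta^a\delta^{ab}$ with $\theta^a>0$. Put
\begin{equation}
t_a=\frac1{2\theta^a}\ ,\qquad \tau=\sum_at_a\ ,\qquad w_a=-t_az^a\ ,
\qquad\textrm{so that}\qquad[w_a^\dagger,w_b]=t_a\delta_{ab}\ .
\end{equation}
The Fock space $\cH$ is the completion of $P=\C[w_1,\dots,w_n]$ to the space of entire
functions with reproducing kernel $\exp\sum_aw_a\bar w'_a/t_a$. A vector is
\emph{Schwartz} if it lies in the domain of all powers of the total number operator
$\cN$. These are the smooth vectors for the Weyl operators
$U(\zeta)=\exp\sum_a(\bar\zeta_aw_a-\zeta_aw_a^\dagger)$. The value of a derivative of
$v\in\cH$ at a point is the inner product of $v$ with a Schwartz vector.

\head{Operator fields}
Let $V'$ be a flat unitary vector bundle on $M$. A field $f$ is a family of bounded
operators $f(y)$ on $V'_y\otimes\cH$. Its operator norm is $\|f\|$ and its
Hilbert--Schmidt norm is $|f|\ge\|f\|$. The derivations $\partial_{\bar a}f=[w_a,f]$ and
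$\partial_af=-[w_a^\dagger,f]$ correspond to ordinary partial derivatives of
\begin{equation}
\tilde f(\zeta,y)=U(\zeta)f(y)U(\zeta)^\dagger\qquad\textrm{on}\quad\C^n\times M\ .
\end{equation}
Let $\cB$ consist of the fields with $\tilde f$ smooth in operator norm. Let $\cL^s$ be
the Banach algebra of fields with $\tilde f$ of H\"older class $C^s$ in Hilbert--Schmidt
norm, with norm $\|\cdot\|_s$, and let $\cL=\bigcap_s\cL^s$. Let $\cR$ consist of the
smooth families of operators with rapidly decreasing matrix elements. Then
$\cR\subset\cL$ are ideals of $\cB$. The algebra $\cB$ is closed under holomorphic
functional calculus and preserves Schwartz vectors. Since $\Tr\tilde f\tilde g$ is
independent of $\zeta$, we may integrate by parts in $\int_M\Tr$ whenever two factors lie
in $\cL^1$. We need three more facts. Below, $c$ and $C$ denote positive constants.

\smallskip
(a) \emph{If $f\in\cB$ and $f(y)$ is compact, then each eigenvector $v$ of $f(y)$ with
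eigenvalue $\lambda\ne0$ is Schwartz.} Write $f(y)=f_1+f_2$, where $f_1$ is a finite
matrix in the number basis and $\|f_2\|<|\lambda|$. Then $v=(\lambda-f_2)^{-1}f_1v$.

\smallskip
(b) \emph{The Laplacian $\Delta=\sum_a\partial_a\partial_{\bar a}+\Delta_M$ obeys elliptic
regularity, with}
\begin{equation}\label{schauder}
\|\partial f\|_{1/2}\le C\big(\|\Delta f\|_0+\|\partial f\|_0\big)\ ,\qquad
\|\partial f\|_{k+3/2}\le C_k\big(\|\Delta f\|_{k+1/2}+\|\partial f\|_0\big)
\end{equation}
\emph{for integers $k\ge0$, and $1-\Delta:\cL^{5/2}\to\cL^{1/2}$ is invertible.} On a
small ball, in a flat frame, subtract from $\tilde f$ its value at the centre and pair
the result with a Hilbert--Schmidt operator of norm one. Apply the scalar interior
estimates~\cite{GT} and take the supremum over such operators. The inverse of $1-\Delta$
is $\int_0^\infty e^{-t}e^{t\Delta}\dd t$, which commutes with translations in $\zeta$ and
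with conjugation by Weyl operators.

\smallskip
(c) \emph{For $f\in\cL$ and $\delta>0$, at each point of $M$ one has}
\begin{equation}\label{split}
f=f'+f''\qquad\textrm{with}\qquad\|f'\|\le C\delta^{n-1}|\partial f|\ ,\qquad
|f''|\le C\delta^{-1}|\partial f|\ .
\end{equation}
Write $f=\int\hat f(\zeta)U(\zeta)\,\dd^{2n}\zeta$ and cut the integral at
$|\zeta|=\delta$. By Plancherel's formula, $|\partial f|$ controls the $L^2$ norm of
$|\zeta|\hat f$. This bounds the outer part $f''$. For the inner part use the
Cauchy--Schwarz inequality and $\int_{|\zeta|<\delta}|\zeta|^{-2}\dd^{2n}\zeta=C\delta^{2n-2}$.

\section{The Donaldson--Uhlenbeck--Yau equations}

\head{Operator form}
A \emph{configuration} is a holomorphic bundle on $M$ with a Hermitian metric $h$ and
holomorphic endomorphisms $Z_1,\dots,Z_n$. Its fibres may be finite-dimensional or built
from Fock spaces. In the second case $Z_a$ and $Z_a^\dagger$ act on Schwartz vectors,
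which are preserved by the metric and by the local holomorphic trivializations. Let
$D_\alpha,D_{\bar\alpha}$ be the Chern connection, and put
\begin{equation}
D_{\bar a}=Z_a\ ,\qquad D_a=-Z_a^\dagger\ ,\qquad
F_{a\bar b}=[D_a,D_{\bar b}]+t_a\delta_{ab}\ .
\end{equation}
The other components of $F$ are the usual commutators. Thus $Z_a$ is the operator
$X_{\bar a}$ of~\cite{LPS}, and the vacuum is $Z_a=w_a$. If the $Z_a$ commute, then
$F^{0,2}=0=F^{2,0}$ and the remaining DUY equation is
\begin{equation}\label{DUY}
K\ :=\ F_{A\bar A}\ =\ \Lambda F+\sum_a[Z_a,Z_a^\dagger]+\tau\ =\ 0\ .
\end{equation}
The Bianchi identity $\nabla_BF_{A\bar B}=\nabla_AK$ shows that (\ref{DUY}) implies the
Yang--Mills equations. We also use $K$ when the $Z_a$ do not commute.

\head{A comparison principle}
For a local holomorphic section $v$ with Schwartz values, and Schwartz vectors
$u_1,\dots,u_n$ over a point $y_0$, define at $y_0$
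\begin{align}
\Gamma_h(v,u)&=\Delta_M|v|^2+\sum_a\big(|Z_av|^2+|u_a|^2-2\,{\rm Re}\,(v,Z_au_a)\big)
-\tau|v|^2\label{G1}\\
&=|Dv|^2+\sum_a|u_a-Z_a^\dagger v|^2-(Kv,v)\ .\label{G2}
\end{align}
Here all inner products refer to $h$, and $Dv$ is the derivative along $M$. The second
line follows from $\Delta_M|v|^2=|Dv|^2-(\Lambda Fv,v)$. The first line is linear in $h$
and makes sense for any Hermitian form. By the second, the minimum of $\Gamma_h$ at fixed
$v(y_0)$ is $-(Kv,v)$. In particular, the sum of a metric with $K\le0$ and a metric with
$K<0$ has $K<0$. Strict inequalities are always meant on non-zero Schwartz vectors.

A \emph{morphism} $\pi:E_1\to E_2$ is a bounded holomorphic map which preserves Schwartz
vectors and intertwines the $Z_a$. \emph{If $\max_M\|\pi\|>0$ is attained on a Schwartz
vector $v$, then}
\begin{equation}\label{comp}
\frac{(K_1v,v)}{|v|^2}\ \le\ \frac{(K_2\pi v,\pi v)}{|\pi v|^2}\ .
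\end{equation}
Indeed, let $\lambda=\max\|\pi\|^2$. The form $\lambda h_1-\pi^*h_2$ is non-negative and
has $v$ in its kernel, so (\ref{G1}) is non-negative for this form. Extend $v$ with
$Dv=0$ at the given point and take $u_a=Z_a^\dagger v$. Then
$-\lambda(K_1v,v)=\lambda\Gamma_{h_1}(v,u)\ge\Gamma_{h_2}(\pi v,\pi u)\ge-(K_2\pi v,\pi v)$.
As a special case, the property $K<0$ pulls back under isometric morphisms.

\head{Configurations of finite rank}
\emph{For a holomorphic vector bundle $W$ of finite rank with commuting $Z_a$,}
\begin{equation}\label{fin}
\begin{aligned}
\mu_{\max}(W)<-\tau&\quad\Longrightarrow\quad W\textrm{ has a metric with }K<0\ ,\\
\mu_{\min}(W)>-\tau&\quad\Longrightarrow\quad W\textrm{ has a metric with }K>0\ .
\end{aligned}
\end{equation}
By a theorem of Li, Zhang and Zhang~\cite[Theorem~1.5]{LZZ}, $\mu_{\max}(W)$ is the
infimum of the numbers $t$ for which $W$ has a metric with $\Lambda F\le t$. (On $S^2$
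this follows by splitting $W$ into line bundles.) In the first case, choose a metric and
$\eta>0$ with $\Lambda F+n\eta+\tau<0$. Tensor $W$ with a Fock space with orthonormal
number basis $|k\rangle$, and let the endomorphisms of the product be $\sqrt\eta$ times
the standard annihilation operators. This configuration has $K=\Lambda F+n\eta+\tau<0$.
The map
\begin{equation}
x\ \longmapsto\ \sum_{k\in\mathbb N^n}(k!\,\eta^{|k|})^{-1/2}\,Z^kx\otimes|k\rangle
\end{equation}
is an injective morphism from $W$ into it, so the induced metric has $K<0$. The argument
does not use the sign of $\tau$. Applying it to $W^*$ and $-\tau$ gives the second
statement.

\section{Ansatz for the gauge potential}

\head{Framed sheaves}
Fix a flat unitary bundle $V$ of rank $r\ge1$ on $M$, which specifies the ${\rm U}(r)$
vacuum. We regard algebraic sheaves on $\C^n\times M$ as $\cO_M[w]$-modules, with $Z_a$
given by multiplication by $w_a$. The pull-back of $V$ is $V[w]=V\otimes P$. A
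\emph{framed sheaf} is a coherent sheaf $\cE$ on $\C^n\times M$, flat over $M$, together
with an exact sequence
\begin{equation}
0\longrightarrow T\longrightarrow\cE\stackrel{\iota}{\longrightarrow}V[w]
\longrightarrow Q\longrightarrow0
\end{equation}
in which $T$ and $Q$ have compact support, that is, are coherent over $\cO_M$. If $M$ is
a curve, flatness only excludes subsheaves of $\cE$ supported at points.

A framed sheaf can be described by data of finite rank. Choose non-constant polynomials
$\chi_a(w_a)$ annihilating $T$ and $Q$. Define $j_a:V[w]\to\cE$ by $j_av=\chi_ae$, where
$\iota e=\chi_av$. Then $\iota j_a=\chi_a^2$ and $j_a\iota=\chi_a^2$, so
$\chi_b^2j_a=j_b\iota j_a=\chi_a^2j_b$. The $\chi_a^2$ form a regular sequence and have
only Koszul relations. Hence $j(\sum\chi_a^2v_a)=\sum j_av_a$ is a well-defined
homomorphism, and $\iota j$ is the inclusion. Restrict $j$ to $V\otimes I$, where
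\begin{equation}
I=\fm_{\zeta_1}\cdots\fm_{\zeta_\ell}\ \subset\ (\chi_1^2,\dots,\chi_n^2)
\end{equation}
is a product of maximal ideals, with repetitions allowed. Put
\begin{equation}
W=\cE/j(V\otimes I)\qquad\textrm{and}\qquad Y=V\otimes P/I\ .
\end{equation}
The map $\iota$ induces a homomorphism $\phi:W\to Y$ with kernel $T$ and cokernel $Q$, so
$W$ is coherent over $\cO_M$. It is locally free, because $\cE$ is flat and $j$ is
injective on every fibre. Writing $[v]$ for the class of $v$ modulo $I$, we have
\begin{equation}\label{fibre}
\cE=\big\{(x,v)\in W\oplus V[w]\ :\ \phi x=[v]\big\}\ .
\end{equation}
Conversely, any vector bundle $W$ with commuting $Z_a$ and any homomorphism
$\phi:W\to Y$ of $\cO_M[w]$-modules define a framed sheaf by (\ref{fibre}). The rank of
$\phi$ need not be constant.

\head{Gauge potential}
The map $v\mapsto[v]$ depends on finitely many derivatives at the points $\zeta_i$. It
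therefore extends to $\cH$, and its kernel there is the closure $\bar I$. Define $\hE$ by
(\ref{fibre}) with $V\otimes\cH$ in place of $V[w]$. A linear section
$\varsigma:P/I\to P$ gives a holomorphic splitting
\begin{equation}\label{sigma}
\hE=\sigma W\oplus(V\otimes\bar I)\qquad\textrm{with}\qquad\sigma x=(x,\varsigma\phi x)\ .
\end{equation}
Choose a metric on $W$ and give $\hE\subset W\oplus(V\otimes\cH)$ the induced
\emph{reference metric}.

Embed $W$ smoothly and isometrically into a trivial bundle whose fibre is a
finite-dimensional space of polynomials in a further copy of $\cH$. Then $\hE$ is the
range of a projector $p$ on $V'\otimes\cH$, where $V'=V\oplus\C$. The orthogonal
complement of $\hE$ in $W\oplus(V\otimes\cH)$ is a smooth copy of $Y$ made of Schwartz
vectors. Thus
\begin{equation}\label{proj}
p+p_Y=p_W+1_{V\otimes\cH}\qquad\textrm{with}\qquad p_Y,\,p_W\in\cR\ .
\end{equation}
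It follows that the reference connection is the restriction of a unitary connection
$\partial+\gamma$ which commutes with $p$, where $\partial$ is the vacuum connection and
$\gamma\in\cR$. Its curvature $F^0$ lies in $\cR$. We write
$\nabla f=\partial f+[\gamma,f]$, and we write $1$ for $p$ when working on $\hE$. A
unitary trivialization of $\hE$ would turn all fields into operators on
$\C^r\otimes\cH$, as the partial isometries do in~\cite{LPS}. Our statements are gauge
invariant, so we do not choose one.

Other metrics are represented by positive invertible operators $h$ on $\hE$. Their
connections and curvatures are
\begin{equation}\label{Fh}
D^h_{\bar A}=D_{\bar A}\ ,\qquad D^h_A=D_A+\psi_A\ ,\qquad\psi_A=h^{-1}\nabla_Ah\ ,\qquad
F^h_{A\bar B}=F^0_{A\bar B}-\nabla_{\bar B}\psi_A\ .
\end{equation}
Our boundary condition is the following. We call $h$ \emph{admissible} if
\begin{equation}
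h\in p\cB p\ ,\qquad h-1\ \textrm{is compact}\ ,\qquad\nabla h\in\cL\ .
\end{equation}
Compactness is the operator version of vanishing at infinity. The notion does not depend
on our choices. Two choices of $j$ agree on a smaller ideal, and shrinking $I$ or changing
the metric of $W$ changes the reference metric by an element of $\cR$. By (\ref{Fh}), an
admissible metric has $F^h\in\cL$ and hence finite energy.

\head{Stability}
We call $\cE$ \emph{stable} if
\begin{equation}
\mu(S)<-\tau<\mu(G)
\end{equation}
for every non-zero compactly supported subsheaf $S\subset\cE$, and every non-zero
compactly supported quotient $G$ of $\cE$ which is torsion-free over $\cO_M$. This is
equivalent to
\begin{equation}\label{stab}
\mu_{\max}(T)\ <\ -\tau\ <\ \mu_{\min}(W)\ .
\end{equation}
Indeed, the HN filtrations of $T\subset W$ and of $W$ are preserved by all endomorphisms,
in particular by the $Z_a$. So stability implies (\ref{stab}). Conversely, every $S$ lies
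in $T$. If some $G$ had $\mu(G)\le-\tau$, we could replace it by its last HN quotient and
assume it semistable. Since $V$ is semistable of slope zero, ${\rm Hom}(V,G)=0$. Hence $G$
would be a quotient of $W$, contrary to (\ref{stab}).

We call $\cE$ \emph{polystable} if it is the direct sum of a stable framed sheaf and
finitely many stable vector bundles of slope $-\tau$, each placed on a slice
$\{\zeta\}\times M$.

\head{Theorem}
\emph{Let $n\ge2$, let $\theta^1,\dots,\theta^n>0$, and let $\cE$ be a framed sheaf on
$\C^n\times M$.}
\begin{enumerate}
\item[(i)] \emph{The DUY equations have an admissible solution on $\hE$ if and only if
$\cE$ is polystable.}
\item[(ii)] \emph{If $\cE$ is stable, the admissible solution is unique.}
\item[(iii)] \emph{Non-isomorphic sheaves give gauge-inequivalent solutions.}
\item[(iv)] \emph{The energy of a solution is given by (\ref{energy}). For $M=S^2$ its
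topological charge is $\cQ=\deg Q-\deg T$.}
\end{enumerate}
The proof occupies sections~5--8.

\section{Subsolutions and supersolutions}

In this section $\cE$ satisfies (\ref{stab}). Each of the two inequalities yields one
barrier.

\head{Radial metrics}
Since $n\ge2$, we can fix $\nu$ with $1<\nu<\tau/\max_at_a$. The numbers
$c_k=\nu\int_0^1s^k(1-s)^{\nu-1}\dd s$ satisfy
\begin{equation}
c_0=1\ ,\qquad k\,(c_{k-1}-c_k)=\nu c_k\ ,\qquad c_k\asymp(1+k)^{-\nu}\ ,
\end{equation}
and their $j$-th differences are $O(k^{-\nu-j})$. They are summable, so there are positive
sequences $f_\pm(k)$ tending to $1$ with
\begin{equation}
f_-(k+1)=(1+c_k)f_-(k)\quad(k\ge0)\ ,\qquad f_+(k+1)=(1-c_k)f_+(k)\quad(k\ge1)\ .
\end{equation}
Take $Z_a=w_a$. Put the metric $f_-(\cN)$ on $\cH$, and the metric $f_+(\cN)$ on the
subspace of functions vanishing at the origin. On the number state
$|k_1,\dots,k_n\rangle$ with $k=\sum k_a$, the operator $[Z_a^\dagger,Z_a]$ has the
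eigenvalue $t_a\{(k_a+1)(1\mp c_k)-k_a(1\mp c_{k-1})\}$. For $f_+$ and $k=1$ this holds
because $c_0=1$. Therefore
\begin{equation}
K_\pm=\pm\,c_k\Big(\tau-\nu\sum_a\frac{t_ak_a}k\Big)\ ,
\qquad\textrm{so that}\qquad\pm K_\pm\ge c\,(1+\cN)^{-\nu}\ ,
\end{equation}
where the sum is absent for $k=0$. Consequently
\begin{equation}\label{dom}
|(\xi,v)|^2\le C_\xi\,(\pm K_\pm v,v)\qquad\textrm{for every Schwartz vector }\xi\ .
\end{equation}
Let $g(0)=0$ and $g(k)=1/f_+(k)$ for $k\ge1$. The operators $f_-(\cN)$ and $g(\cN)$ differ
from $1$ by compact operators, and they lie in $\cB$. Indeed, the recursions show that
their $j$-th differences are $O(k^{-j})$. Each commutator with $w_a$ or $w_a^\dagger$
either removes an oscillator, or adds one oscillator and one difference. So all iterated
commutators are bounded.

\head{The subsolution}
\emph{There is a metric $h_-\in p\cB p$ with $h_--1$ compact and $K^{h_-}<0$.}

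As $M$ is projective, there is a line bundle $L$ with $\mu(L)<-\tau$ and a surjection
$L^{\oplus N}\to\cO_M$. The fibre product $\widetilde W=W\times_Y(Y\otimes L^{\oplus N})$
is a vector bundle with commuting $Z_a$. Its projection to the semistable bundle
$Y\otimes L^{\oplus N}$ has kernel $T$. Hence $\mu_{\max}(\widetilde W)<-\tau$, and
(\ref{fin}) provides a metric $\tilde h$ with $K<0$. Choose a smooth section $e$ of
$L^{\oplus N}$ which maps to $1$. Let $h_W$ be the pull-back of $\tilde h$ under
$x\mapsto(x,\phi x\otimes e)$.

By (\ref{G2}), $\Gamma_{h_W}(x,u)$ is a Hermitian form in $u$ and the 1-jet of $x$. So is
\begin{equation}
q=|\phi x|^2+|D(\phi x)|^2\ \ge\ 0\ .
\end{equation}
We claim that $\Gamma_{h_W}$ is positive definite on the null space of $q$ at any point
$y_0$. Replace $e$ by a local holomorphic section which maps to $1$ and agrees with $e$ at
$y_0$. This does not change $h_W$ at $y_0$. If $q=0$, then $\phi x=O(|y-y_0|^2)$, so the
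function $|x|^2$ changes by $O(|y-y_0|^3)$. Thus (\ref{G1}) is unchanged. The new metric
is pulled back from $\tilde h$ by an injective morphism, so it has $K<0$, and the claim
follows from (\ref{G2}).

On the compact part of the unit sphere bundle where $\Gamma_{h_W}\le0$, the form $q$
therefore has a positive lower bound. So for any $c>0$ the form $cq+\delta\,\Gamma_{h_W}$ is
positive definite once $\delta>0$ is small. Define $h_-$ as the restriction of
$\delta h_W\oplus f_-(\cN)$ to $\hE$. For sections $(x,v)$ of $\hE$ we have $\phi x=[v]$.
Hence (\ref{G2}) and (\ref{dom}) give $\Gamma_{f_-}\ge2cq$ for some $c>0$, and
\begin{equation}
\Gamma_{h_-}\ \ge\ \tfrac12\,\Gamma_{f_-}+\big(cq+\delta\,\Gamma_{h_W}\big)\ .
\end{equation}
For small $\delta$ the right-hand side is positive whenever $(x,v)\ne0$ at $y_0$. This
proves $K^{h_-}<0$.

\head{The supersolution}
\emph{There is a configuration $E_+$ with $K>0$ and a morphism $\pi:E_+\to\hE$, such that
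$\pi^\dagger$ preserves Schwartz vectors and $g_+=\pi\pi^\dagger$ is an invertible element
of $p\cB p$ with $g_+-1$ compact.} Here $\hE$ carries the reference metric.

We first treat the ideal $I$. Let $\cH'$ be the Fock space with parameters $\ell t_a$, and
let $\cG_i\subset\cH'$ consist of the functions vanishing at $\zeta_i$. A Weyl operator
shifts $w$ by a constant. It carries $f_+(\cN)$ to a metric on $\cG_i$, and $g(\cN)$ to an
operator $g_i$ on $\cH'$. On $\cG_i$ we then have
$\sum_a[w_a,w_a^\dagger]=K_i-\ell\tau$, where $K_i>0$ obeys (\ref{dom}). Put
\begin{equation}
\cG=\cG_1\otimes\dots\otimes\cG_\ell\ ,\qquad Z_a=\frac1\ell\sum_iw_a^{(i)}\ ,
\qquad\textrm{so that}\qquad K_\cG=\frac1{\ell^2}\sum_iK_i\ .
\end{equation}
The operator $K_\cG$ again obeys (\ref{dom}).

Let $\rho:\cH'^{\otimes\ell}\to\cH$ be restriction to the diagonal. It preserves the
degree. The kernel of $\cH$ is the $\ell$-th power of the kernel of $\cH'$, so
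$\rho\rho^\dagger=1$ for the Fock metrics (cf.~\cite{Aro}). For these metrics $\rho$
intertwines $Z_a$ and $Z_a^\dagger$ with $w_a$ and $w_a^\dagger$, and hence it intertwines
the Weyl operators. The product of $\rho|_\cG$ with its adjoint for the modified metric is
\begin{equation}
g_I=\rho\,(g_1\otimes\dots\otimes g_\ell)\,\rho^\dagger\ ,
\end{equation}
which therefore lies in $\cB$.

Moreover $g_I-1$ is compact. Since each $g_i-1$ is compact, it suffices to show that
$(f\otimes1)\rho^\dagger$ is compact for every compact $f$ acting on one factor. Let $f$
be the projector onto the vacuum. A comparison of kernels gives
$\rho(f\otimes1)\rho^\dagger=(1-1/\ell)^{\cN}$, which is compact, and so
$(f\otimes1)\rho^\dagger$ is compact. By translation the same holds for every coherent
state. The closed left ideal generated by the coherent state projectors contains all
compact operators, which proves the assertion. In particular $g_I$ has closed range. As
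$I\subset\rho\cG\subset\bar I$, we conclude that $\rho\cG=\bar I$.

Now give $W$ a metric with $K_W>0$, using (\ref{fin}). From (\ref{sigma}),
\begin{equation}
Z_a\sigma x-\sigma Z_ax=\big(0,(w_a\varsigma-\varsigma w_a)\phi x\big)\ .
\end{equation}
Lift the linear maps $w_a\varsigma-\varsigma w_a:P/I\to I$ through $\rho$ to maps with
polynomial values in $\cG$. Compose the lifts with $\phi$ to obtain
$\beta_a:W\to V\otimes\cG$. Define
\begin{equation}
E_+=W\oplus(V\otimes\cG)\ ,\qquad Z_a^+=Z_a+\delta\beta_a\ ,\qquad
\pi(x,v)=\delta\,\sigma x+(0,\rho v)\ .
\end{equation}
Then $\pi$ is a surjective morphism. The $Z_a^+$ need not commute. We have
\begin{equation}
K_{E_+}=K_W\oplus K_\cG+\delta\sum_a\big([\beta_a,Z_a^\dagger]+[Z_a,\beta_a^\dagger]\big)
+\delta^2\sum_a[\beta_a,\beta_a^\dagger]\ .
\end{equation}
As quadratic forms in $(x,v)$, the two sums involve $v$ only through its inner products
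with finitely many fixed Schwartz vectors. By (\ref{dom}) they are bounded by a multiple
of $K_W\oplus K_\cG$. So $K_{E_+}>0$ for small $\delta>0$. Finally,
$g_+=\delta^2\sigma\sigma^\dagger+(0\oplus g_I)$ has the stated properties, and
$\pi^\dagger$ preserves Schwartz vectors because $\rho^\dagger$ and the $g_i$ do.

\section{BPS solutions on $\rt\times M$}

Let $\cE$ be stable. We solve a regularized equation, obtain estimates which do not depend
on the regulator, and pass to the limit.

\head{The regularized equation}
Let $K^0=F^0_{A\bar A}$. Fix $\eps_0>2\max_M\|K^0\|$ and put $b=1-K^0/\eps_0$, so that
$\frac12\le b\le2$. For $0<\eps\le\eps_0$ consider
\begin{equation}\label{reg}
K^h+\eps\,(bh-1)=0\qquad\textrm{for a metric}\quad h\in1+p\cL p\ .
\end{equation}
As in~\cite{LT}, we have arranged for a known starting point: $h=1$ solves (\ref{reg}) at
$\eps=\eps_0$. Multiplication by $h$ gives the Hermitian equation
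\begin{equation}\label{reg2}
-\nabla_{\bar A}\nabla_Ah+\nabla_{\bar A}h\,h^{-1}\nabla_Ah+hK^0+\eps\,(hbh-h)=0\ .
\end{equation}
In the next two paragraphs $h$ is any solution, and the constants do not depend on $h$ or
$\eps$. Inner products without a subscript refer to the reference metric. Note that
\begin{equation}\label{Kform}
(K^hv,v)_h=\eps\,\big\{(hv,v)-(bhv,hv)\big\}\ .
\end{equation}

\head{Operator bounds}
Let $\lambda$ be the maximum over $M$ of the spectral radius of $g_+h$. It is the squared
norm of $\pi:E_+\to(\hE,h)$. Suppose that $\lambda>1$. Since $g_+h-1$ is compact, fact~(a)
gives a Schwartz vector $v\ne0$ with $g_+hv=\lambda v$. The map $\pi$ attains its norm on
$\pi^\dagger hv$, whose image is $\lambda v$. By (\ref{comp}), $(K^hv,v)_h>0$. Then
(\ref{Kform}) gives $|hv|^2<2(hv,v)$, and
\begin{equation}
\lambda\,(hv,v)=(g_+hv,hv)\le2\|g_+\|\,(hv,v)\ .
\end{equation}
So $\lambda$ is bounded in all cases, and $h\le\lambda g_+^{-1}$.

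Next let $\lambda$ be the maximal spectral radius of $h^{-1}h_-$. It is the squared norm
of the identity map $(\hE,h)\to(\hE,h_-)$. If $\lambda>1$, there is a Schwartz vector
$v\ne0$ with $h_-v=\lambda hv$. Now (\ref{comp}) gives $(K^hv,v)_h<0$, and so
\begin{equation}
(hv,v)<2|hv|^2=2\lambda^{-2}|h_-v|^2\le2\lambda^{-1}\|h_-\|\,(hv,v)\ .
\end{equation}
Again $\lambda$ is bounded, and $h\ge\lambda^{-1}h_-$. Altogether,
\begin{equation}\label{C0}
C^{-1}\le h\le C\ .
\end{equation}

\head{Derivative bounds}
Multiply (\ref{reg}) by $h-1$, take $\int_M\Tr$ and integrate by parts. This gives
\begin{equation}
\int_M\Tr\Big\{\nabla_{\bar A}h\,h^{-1}\nabla_Ah+\eps\,(h-1)b(h-1)\Big\}
=-\Big(1-\frac\eps{\eps_0}\Big)\int_M\Tr\,(h-1)K^0\ .
\end{equation}
Since $K^0\in\cR$ is of trace class, (\ref{C0}) implies
\begin{equation}\label{L2}
\int_M\big(|\nabla h|^2+\eps\,|h-1|^2\big)\le C\ .
\end{equation}

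A Bochner argument makes the gradient bound pointwise. Let $\nabla^h$ be the connection of
$h$ coupled to the Levi-Civita connection, and put $u=\sum_A|\psi_A|_h^2$. By (\ref{C0}),
$u$ is comparable to $|\nabla h|^2$. From (\ref{Fh}), the Bianchi identity and
(\ref{reg}),
\begin{equation}
\nabla^h_B\nabla_{\bar B}\psi_A=\nabla^h_BF^0_{A\bar B}-\nabla^h_AK^h
=\nabla_BF^0_{A\bar B}+[\psi_B,F^0_{A\bar B}]+\eps\,\big(\psi_Abh+(\nabla_Ab)h\big)\ .
\end{equation}
The Hilbert--Schmidt norm of this expression is at most $C(1+\sqrt u)$. The same holds for
$\nabla_{\bar B}\nabla^h_B\psi_A$, which differs from it by $[K^h,\psi_A]$ and a Ricci
term, because $\|K^h\|\le C$. Total derivatives along $\C^n$ drop out of the trace, so
\begin{equation}
\Delta_Mu\ \ge\ \big(\nabla^h_B\nabla_{\bar B}\psi,\psi\big)_h
+\big(\psi,\nabla_{\bar B}\nabla^h_B\psi\big)_h\ \ge\ -C\,(1+u)\ .
\end{equation}
The local maximum principle~\cite[Theorem~9.20]{GT} bounds $\max_M(1+u)$ by
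$C\int_M(1+u)$. Hence $\max_M|\nabla h|\le C$ by (\ref{L2}). The function $|h-1|$ is then
uniformly Lipschitz on $M$, and (\ref{L2}) also gives $\eps\max_M|h-1|\le C$.

Put $f=h-1$. We have shown that $\|\partial f\|_0$ and $\|\eps f\|_0$ are bounded. Equation
(\ref{reg2}) expresses $\Delta f$ as a sum of products. Their factors are $p$, $h$,
$h^{-1}$, $\partial f$, $\eps f$ and fixed elements of $\cR$, and each product contains a
factor of one of the last three kinds. So $\|\Delta f\|_0$ is bounded, and any bound on
$\|\partial f\|_s$ gives a bound on $\|\Delta f\|_s$. Induction with (\ref{schauder})
yields
\begin{equation}\label{Ck}
\|\partial f\|_s\le C_s\qquad\textrm{for all }s\ .
\end{equation}
The same induction shows that a solution in $1+p\cL^{5/2}p$ lies in $1+p\cL p$.

\head{Solving the regularized equation}
At a solution, the derivative of the left-hand side of (\ref{reg2}) in the direction
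$h\eta$ is $h\,\cD\eta$, where
\begin{equation}
\cD\eta=-\nabla_{\bar A}\nabla^h_A\eta+\eps\,bh\,\eta\ .
\end{equation}
We show that $\cD:p\cL^{5/2}p\to p\cL^{1/2}p$ is invertible. Conjugation by $h^{1/2}$ turns
the connection into the restriction of a unitary connection $\partial+\gamma'$ which
commutes with $p$, with $\gamma'\in\cL$. It turns the potential into the restriction of
$\omega=\eps h^{1/2}bh^{1/2}+p^\perp\ge c$, where $p^\perp$ is the complementary
projector. For $0\le s\le1$ consider, on all of $\cL^{5/2}$,
\begin{equation}
\cD_s\eta=-(\partial_{\bar A}+s\,{\rm ad}\,\gamma'_{\bar A})
(\partial_A+s\,{\rm ad}\,\gamma'_A)\,\eta+(1-s+s\omega)\,\eta\ .
\end{equation}
Integration by parts gives $\int_M\Tr\eta^\dagger\cD_s\eta\ge c\int_M|\eta|^2$. Combine this
with (\ref{schauder}) and the interpolation inequality
$\|\eta\|_{3/2}\le\delta\|\eta\|_{5/2}+C_\delta(\int_M|\eta|^2)^{1/2}$. The result is
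$\|\eta\|_{5/2}\le C\|\cD_s\eta\|_{1/2}$, uniformly in $s$. Since $\cD_0=1-\Delta$ is
invertible, so is $\cD_1$. As $\cD_1$ preserves the four blocks defined by $p$, the
operator $\cD$ is invertible. The linearization of (\ref{reg2}) is complex linear and
preserves hermiticity, so it is also bijective on Hermitian fields.

Fix $\eps_1>0$. For $\eps\in[\eps_1,\eps_0]$, our estimates bound $\|h-1\|_{5/2}$,
$\|h^{-1}\|$ and the norm of $\cD^{-1}$ uniformly over all solutions. The implicit function
theorem therefore continues any solution over an $\eps$-interval of fixed length. Starting
from $\eps_0$, we reach $\eps_1$ in finitely many steps. Thus (\ref{reg}) has a solution
$h_\eps$ for every $\eps\in(0,\eps_0]$.

\head{Removing the regulator}
By (\ref{C0}) and (\ref{Ck}), the family $h_\eps$ is bounded in $\cB$. Apply any derivative
of $h_\eps$ to a fixed Schwartz vector. The resulting local sections are bounded and
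equicontinuous with values in the domain of $\cN$, which embeds compactly into $\cH$. By
the Arzel\`a--Ascoli theorem and a diagonal argument, $h_\eps$ and all its derivatives
converge strongly along a sequence $\eps\to0$.

The limit $h$ inherits (\ref{C0}) and (\ref{Ck}), so $h\in p\cB p$ and $\nabla h\in\cL$.
Given the uniform bounds, strong convergence passes to products and inverses. Hence
(\ref{reg2}) gives $K^h=0$. Finally, apply (\ref{split}) to $h_\eps-1$ and take weak limits
of both parts. For every $\delta>0$, the operator $h-1$ then lies within $C\delta^{n-1}$ of
a Hilbert--Schmidt operator. It is therefore compact, and $h$ is an admissible solution.

A stable vector bundle of slope $-\tau$ has a metric with $\Lambda F=-\tau$~\cite{Don,UY}.
With scalar $Z_a$ this metric solves (\ref{DUY}). Taking direct sums, we obtain an
admissible solution for every polystable $\cE$.

\head{Uniqueness}
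Let $\cE$ be stable, let $h$ and $h'$ be admissible solutions, and let $\eta>0$. By
section~3 the metric $h'+\eta h_-$ has $K<0$. The operator $h^{-1}(h'+\eta h_-)$ differs
from $1+\eta$ by a compact element of $\cB$. If its maximal spectral radius exceeded
$1+\eta$, the identity map $(\hE,h)\to(\hE,h'+\eta h_-)$ would attain its norm on a Schwartz
vector. This contradicts (\ref{comp}), since $K^h=0$. Hence $h'\le(1+\eta)h$. Letting
$\eta\to0$ and exchanging $h$ and $h'$ gives $h=h'$. This proves~(ii).

\section{Recovering the sheaf from the solution}

Now let $\cE$ be any framed sheaf with an admissible solution $h$.

\head{Slope inequalities}
Let $S$ be a non-zero saturated submodule of $T$, and let $G$ be a non-zero torsion-free
quotient module of $W$. Outside an analytic set $\Sigma\subset M$ of codimension at least
two, they are a subbundle and a quotient bundle of $\hE$. Let $\Pi$ be the $h$-orthogonal
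projector onto $S$, or onto the orthogonal complement of the kernel of $\hE\to G$. Since
$K^h=0$, the Gauss--Codazzi equations for the induced metrics read
\begin{equation}
\Tr K_S=-\sum_A|\nabla_{\bar A}\Pi|_h^2\qquad\textrm{and}\qquad
\Tr K_G=\sum_A|\nabla_{\bar A}\Pi|_h^2\ .
\end{equation}
In finite rank the commutators in $K$ are traceless. For a saturated subsheaf of a
Hermitian bundle of finite rank, the integral of $\Tr\Lambda F$ over the regular set
computes the degree~\cite[\S V.8]{Kob}. This applies to $S\subset\sigma W\subset\hE$ and to
$G^*\subset W^*\subset\hE^*$. We obtain
\begin{equation}\label{semi}
\mu(S)\le-\tau\le\mu(G)\ .
\end{equation}

Suppose that equality holds for $S$ or for $G$. Then $\Pi$ is bounded, holomorphic and
commutes with the $Z_a$, and it extends across $\Sigma$ with these properties. Its range is
annihilated by a non-zero polynomial. As $\cH$ has no torsion, the sections of the range lie
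in $T$. So $\Pi$ restricts to an idempotent endomorphism of $\cE$. In the first case its
image is $S$, because both sheaves are saturated and they agree outside $\Sigma$. In the
second case $\cE\to G$ vanishes on $\ker\Pi$, because $G$ is torsion-free. The image of
$\Pi$ then maps isomorphically onto $G$, so $\cE\to G$ has a section.

\head{Polystability}
If $\mu_{\max}(T)=-\tau$, let $S$ be the first HN subsheaf of $T$. Otherwise let $S=0$. We
have an orthogonal splitting $\cE=S\oplus\cE_0$, where $\cE_0$ is a framed sheaf whose
kernel $T_0\cong T/S$ obeys $\mu_{\max}(T_0)<-\tau$.

Suppose that $\cE_0$ is not stable. As in section~4, it then has a semistable quotient $G$
with $\mu(G)\le-\tau$, and $G$ is a quotient of $W$. By (\ref{semi}), $\mu(G)=-\tau$ and
$\cE\to G$ has a section. The $\cE_0$-component of the section embeds $G$ into $T_0$, which
is impossible. So $\cE_0$ is stable.

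On the summand $S$, equation (\ref{DUY}) and the holomorphicity of the $Z_a$ give
\begin{equation}
\Delta_M\sum_a|Z_a|^2=\sum_a|DZ_a|^2+\Big|\sum_a[Z_a,Z_a^\dagger]\Big|^2\ .
\end{equation}
Integration shows that the $Z_a$ are parallel and that $\sum_a[Z_a,Z_a^\dagger]=0$. A joint
eigenvector of the $Z_a$ is then also a joint eigenvector of the $Z_a^\dagger$. Hence $S$
is an orthogonal sum of parallel subbundles on which the $Z_a$ are scalars and
$\Lambda F=-\tau$. By the Kobayashi--L\"ubke theorem~\cite[\S V.8]{Kob}, each of these is a
sum of stable bundles of slope $-\tau$. This completes the proof of~(i).

\head{Gauge equivalence}
A gauge equivalence of two solutions is a unitary isomorphism $\Psi:\hE\to\hE'$ of
configurations. For $0\ne f\in I$ and $v\in V$, the quotient $\Phi v=\iota'\Psi j(fv)/f$
does not depend on $f$. It is holomorphic in $w$ away from the points $\zeta_i$, and hence
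entire by Hartogs' theorem. We have $\iota'\Psi=\Phi\iota$ on $\cE$, because this holds
after multiplication by a polynomial annihilating $W$.

Put $|w|_t^2=\sum_a|w_a|^2/t_a$. Since $\Psi$ is bounded,
$\|\Phi(w)\|^2|f(w)|^2\le Ce^{|w|_t^2}$ for all $f\in I$ of unit Fock norm. The space
$\bar I^\perp$ is spanned by finitely many products of a polynomial and a coherent state.
So the supremum of $|f(w)|^2$ over these $f$ is $e^{|w|_t^2}-O(e^{C|w|})$. Thus $\Phi$ is
bounded, and therefore independent of $w$. It follows that $\Psi$ preserves the condition
that the second component in (\ref{fibre}) is a polynomial. The same is true of $\Psi^{-1}$.
Hence $\Psi$ restricts to an isomorphism $\cE\cong\cE'$, which is algebraic because $M$ is
projective. This proves~(iii).

\section{The topological charge and the Yang--Mills functional}

\head{Characteristic numbers}
Let $\Omega$ be the K\"ahler form of $\C^n\times M$, and let $2\le k\le n+d$. Consider
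unitary connections $\partial+\gamma$ with $\gamma\in\cL$, restricted to the range of a
fixed parallel projector. The integral of $\Tr F^k\wedge\Omega^{n+d-k}$ is finite. It does
not depend on $\gamma$, because the transgression form $\Tr\dot\gamma F^{k-1}$ has at least
two factors in $\cL$. Conjugation by $h^{1/2}$ brings the connection of an admissible metric
into this class.

These numbers are additive, and they vanish for the vacuum. By (\ref{proj}), their values
for $\hE$ are the values for $W$ minus the values for $Y$. On a bundle $G$ of finite rank we
may evaluate them with $Z_a=0$ and any Chern connection, so that
\begin{equation}\label{FG}
F=\sum_at_a\,\dd z^a\wedge\dd\bar z^a+F_G\ .
\end{equation}

\head{Energy}
In the normalization of~\cite{LPS}, a field of type $(1,1)$ has the energy
\begin{equation}
E=\frac2{g_{\rm YM}^2}\Big(\prod_a2\pi\theta^a\Big)\int_M\sum_{A,B}|F_{A\bar B}|^2\ .
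\end{equation}
The density $\sum|F_{A\bar B}|^2-|K|^2$ is a constant multiple of
$\Tr F^2\wedge\Omega^{n+d-2}$. For a solution $K=0$. Using (\ref{FG}) and the flatness of
$Y$, we find
\begin{multline}\label{energy}
E=\frac2{g_{\rm YM}^2}\Big(\prod_a2\pi\theta^a\Big)\bigg\{
\int_M\Big(\sum_{\alpha,\beta}|(F_W)_{\alpha\bar\beta}|^2-|\Lambda F_W|^2\Big)\\
+2\Vol M\,\Big[(\rk Q-\rk T)\sum_{a<b}t_at_b-\tau\,\mu(W)\rk W\Big]\bigg\}\ ,
\end{multline}
where ranks are taken over $\cO_M$. The remaining integral depends only on
${\rm ch}_2(W)$ and the K\"ahler class. It vanishes when $M$ is a curve.

\head{The two-sphere}
For $M=S^2$ the topological charge is the $(n{+}1)$-th Chern number. In the complex
orientation, $\frac{\rm i}{2\pi}t_a\,\dd z^a\wedge\dd\bar z^a$ has density $1/2\pi\theta^a$,
which cancels the factor $2\pi\theta^a$ accompanying the trace. So the Chern number of
(\ref{FG}) is $\deg G$. The sign convention of~\cite{LPS} assigns charge $m$ to $\cO(-m)$.
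With this convention,
\begin{align}
\cQ&=-\deg W=\deg Q-\deg T\ ,\label{charge}\\
E&=\frac{2\pi}{g_{\rm YM}^2}\Big(\prod_a2\pi\theta^a\Big)\bigg\{\cQ\sum_a\frac1{\theta^a}
+2R^2\,(\rk Q-\rk T)\sum_{a<b}\frac1{\theta^a\theta^b}\bigg\}\ .\label{ES2}
\end{align}
This proves~(iv) and completes the proof of the theorem.

\section{Special solutions}

Let $M=S^2$ and $V=\cO^{\oplus r}$, so that $\kappa=4R^2\tau$. Split $T$ and $W$ into line
bundles. Condition (\ref{stab}) says that all summands of $T$ have degree less than
$-\kappa$, and all summands of $W$ have degree greater than $-\kappa$. It can change only
at integer values of $\kappa$.

\head{Partial isometries}
Let $\cE$ be the direct sum of $V[w]$ and $N\ge1$ copies of $\cO(-m)$, each placed on a
sphere $\{\zeta\}\times S^2$. This sheaf is polystable if and only if $\kappa=m$. For $r=2k$
and $\zeta=0$ the solution is the BPS solution of~\cite[section~6]{LPS}. The partial isometry
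used there carries the vacuum, and its $N$-dimensional cokernel carries the monopole with
$X_{\bar a}=0$. Equation (\ref{charge}) gives $\cQ=mN$. For equal $\theta^a$, equation
(\ref{ES2}) gives $E=(2\pi)^{n+1}\theta^{n-1}(n+1)mN/2g_{\rm YM}^2$. Both values agree
with~\cite{LPS}.

\head{Point-like instantons}
Let $r=1$. Choose distinct points $\zeta_i\in\C^n$ and effective divisors $\mathsf D_i$ on
$S^2$, and let $\cE$ be the ideal sheaf of $\bigcup_i\{\zeta_i\}\times\mathsf D_i$. Then
$T=0$ and $W=\bigoplus_i\cO(-\mathsf D_i)$. A solution exists if and only if
\begin{equation}
\deg\mathsf D_i<\kappa\qquad\textrm{for all }i\ ,
\end{equation}
which is an analogue of Bradlow's bound for vortices~\cite{Bra}. The charge is
$\cQ=\sum_i\deg\mathsf D_i$, and the energy is proportional to $\cQ$. For every $\kappa>1$
we thus obtain ${\rm U}(1)$ instantons of every positive charge. By~(iii), they depend
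effectively on $(n+1)\cQ$ complex parameters, namely positions in both $\C^n$ and $S^2$.
Adding copies of the vacuum gives ${\rm U}(r)$ solutions.

More generally, let $\cE\subset V[w]$ be any subsheaf whose quotient has compact support and
degree $\cQ$. Then $W$ is a subsheaf of a trivial bundle, so the degrees of its summands lie
between $-\cQ$ and $0$. For $\kappa>\cQ$ every such sheaf carries a solution. This includes
the whole Hilbert scheme of $\cQ$ points on $\C^n\times S^2$.

\head{Spherically symmetric instantons}
Let $V=\C^k\otimes\C^2\otimes\cO$, and let $S_-\subsetneq S_+\subset P^{\oplus k}$ be
submodules of finite codimension. Using the tautological subbundle
$\cO(-1)\subset\C^2\otimes\cO$, put
\begin{equation}
\cE=S_-\otimes\C^2\otimes\cO\ +\ S_+\otimes\cO(-1)\ \subset\ V[w]\ .
\end{equation}
Here $W$ is the sum of a trivial bundle and $\cQ=\dim S_+/S_-$ copies of $\cO(-1)$. A
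solution exists if and only if $\kappa>1$. It is ${\rm SU}(2)$-invariant by uniqueness, and
the stabilizer of a point acts on the fibre with weights $\pm1$. Under the usual
reduction~\cite{GP,LPS} it gives a solution of the coupled vortex equations
of~\cite[section~5]{LPS} with $m=1$.

\head{Bound states with a wrapped brane}
Let $r=1$ and $I=\fm_0$. Take $W=\cO(-m_1)\oplus\cO(-m_2)$ with $m_1,m_2\ge1$ and $Z_a=0$,
and let $\phi:W\to\cO$ be surjective. Then $T=\cO(-m_1-m_2)$. It is not a direct summand of
$\cE$, since neither $V$ nor $W$ maps non-trivially to $T$. A solution exists if and only if
\begin{equation}
\max(m_1,m_2)<\kappa<m_1+m_2\ .
\end{equation}
It has the same charges as one partial isometry soliton with $m=m_1+m_2$, but it exists on
an interval of smaller radii.

\head{The threshold}
Let $\cE$ be polystable. The summands of $W$ have degree at least $-\kappa$. A summand of
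positive degree would map to zero in the trivial bundle $Y$ and so lie in $T$, contrary to
(\ref{semi}). Hence all degrees lie in $[-\kappa,0]$. It follows that $\cQ\ge0$, and that
$\cQ=0$ if $\kappa<1$. Together with the first two examples this shows the following.
\emph{For each $r\ge1$, framed sheaves give ${\rm U}(r)$ instantons of non-zero charge on
$\rt\times S^2$ if and only if $\kappa\ge1$, and then every positive charge occurs.}

\section{Summary and discussion}

We have shown that the DUY equations on $\rt\times M$, with $n\ge2$, have an admissible
solution on a framed sheaf exactly when the sheaf is polystable. Stability reduces to the
two inequalities (\ref{stab}) for sheaves of finite rank on $M$. For $M=S^2$, the relation
between $R$ and $\theta$ found in~\cite{IL,LPS} is the condition under which a wrapped brane
can split off as a direct summand. Between these special radii there are stable solutions of
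every positive charge. Those with $T=0$ persist at fixed $R$ for arbitrarily small
$\theta^a$.

The result has three limits. First, the solutions are obtained by an existence proof, and
only their charge and energy are explicit. Second, we have not shown that every BPS field of
finite energy comes from a framed sheaf, so the non-existence statements apply to this class
only. Third, the case $n=1$ is not covered, since both the choice $\nu>1$ in section~5 and the
estimate (\ref{split}) need $n\ge2$. It would be interesting to determine how the stable
solutions degenerate as $\kappa$ approaches an integer, and to compare the walls for $n=2$
with those of~\cite{Dia}.

\end{document}
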